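# Effect of selection on ancestry: the universality class of the exponential model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential model of Brunet, Derrida, Mueller and Munier describes a population of size $N$ in which each individual has a Poisson process of offspring of density $\psi(x)=e^{-x}$, and the $N$ fittest offspring survive. Its solution rests on an identity that is lost when $\psi$ is perturbed. We prove that its results on the velocity, the cumulants of the position and the genealogical trees extend to an infinite-dimensional class of densities. This class contains every bounded Lipschitz perturbation of $\ln\psi$, and the densities $e^{-x}(1+|x|)^{\rho-1}$ for all $\rho>0$. The trees follow the Bolthausen-Sznitman coalescent, on a time scale fixed by a linear eigenvalue problem, which is $(\ln N)/\rho$ in the last example. We also treat densities with a larger exponential rate on the left than on the right. Their velocity is proportional to $\ln N$, and their trees have different statistics.

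## I. Introduction

Selection leaves a mark on genealogies. In a neutral population of size $N$, lines of descent merge in pairs, over times of order $N$. When the fittest individuals are favored, the population moves along the fitness axis as a noisy front. A single individual born far ahead can then become the ancestor of a finite fraction of the population.

We study this effect in model B of Brunet, Derrida, Mueller and Munier [1]. A generation consists of $N$ points on the real line. An individual at $y$ has offspring at the points of a Poisson process of density $\psi(\cdot-y)$, and the $N$ rightmost of all the offspring form the next generation. We write $L=\ln N$. We denote by $X_g$ the rightmost position at generation $g$, by $v_N$ its velocity, and by $T_p$ the age of the most recent common ancestor of $p$ individuals. Brackets denote expectations, and $\langle\cdot\rangle_c$ cumulants.

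For the *exponential model* $\psi(x)=e^{-x}$, it was found in [1,2] that

$$
v_N\simeq\ln L+\frac{\ln L+1}{L},\qquad \frac{\langle X_g^n\rangle_c}{g}\simeq\frac{n!\,\zeta(n)}{L}\quad(n\ge2),\qquad \langle T_2\rangle\simeq L. \tag{1}
$$

On the time scale $L$, the trees are those of the Bolthausen-Sznitman coalescent [5,6], in which any given $k$ out of $b$ lineages merge at rate $\int_0^1w^{k-2}(1-w)^{b-k}dw$. The solution uses the fact that a sum of translates of $e^{-x}$ is a single translate of $e^{-x}$, which makes successive generations independent.

Cortines and Mallein [7] proved the convergence of the trees and extended it to a random selection rule. Other variants involve a bias on the velocity [8], a restoring force [9], noisy selection [10] or continuous time [11]. All keep the pure exponential density. For a different soluble front, related to directed polymers, Comets, Quastel and Ramírez [12] showed that the profile and the leading velocity are stable under perturbations.

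A second line of work concerns fronts for which

$$
v(\gamma)=\frac1\gamma\ln\int dx\,\psi(x)e^{\gamma x}, \tag{2}
$$

or its analogue, is finite for some $\gamma>0$. It includes results on the velocity [11,13,14], on its fluctuations [15], and on the genealogy with an absorbing wall [16]. These works compare the population with a branching process of finite velocity. This is not possible when $v(\gamma)=\infty$ for all $\gamma$, as in the exponential model.

We consider here two classes of densities with $v(\gamma)\equiv\infty$. Apart from the pure exponential, we know of no earlier result on their fluctuations or their trees.

*Class I:* $\psi(x)=e^{-x}\varphi(x)$, where $\ln\varphi$ is Lipschitz and, for some constants $C$, $0<\sigma\le1$ and $\beta\ge1$,

$$
\frac1C\left(\frac{1+|y|}{1+|x|}\right)^{\sigma-1}\le\frac{\varphi(y)}{\varphi(x)}\le C\left(\frac{1+|y|}{1+|x|}\right)^{\beta}\qquad\text{for }|x|\le|y|. \tag{3}
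$$

The prefactor $\varphi$ need not be close to 1, and may oscillate forever.

*Class II:* $\psi$ is continuous and positive and, for some $0<\alpha<1$ and $c_\pm>0$,

$$
\psi(x)\sim c_+e^{-x}\quad(x\to+\infty),\qquad \psi(x)\sim c_-e^{-x/\alpha}\quad(x\to-\infty). \tag{4}
$$

The results for class I involve two deterministic quantities. The first is a time $\tau$, defined from the eigenvalue $\lambda(L)$ that has a positive eigenfunction $u$:

$$
\lambda(L)\,u(y)=\int_0^Ldy'\,\varphi(y-y')\,u(y'),\qquad \frac1\tau=\frac{d\ln\lambda}{dL}. \tag{5}
$$

The second is the velocity $v_{\rm cutoff}$ of the front equation with a cutoff [1,4],

$$
h_{g+1}=\min(1,\psi*h_g)\ \mathbf 1_{\{\psi*h_g>1/N\}}. \tag{6}
$$

All statements refer to the stationary regime, which is constructed in section II.

**Theorem 1.** *For every $\psi$ in class I, $\tau$ is of order $L$, and there is $\varepsilon>0$ such that, as $N\to\infty$,*

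$$
v_N=v_{\rm cutoff}+\frac{\ln\tau}{\tau}+O(L^{-1-\varepsilon}),\qquad v_{\rm cutoff}=\ln\lambda(L)+O(L^{-\varepsilon}), \tag{7}
$$

$$
\lim_{g\to\infty}\frac{\langle(X_g-X_0)^n\rangle_c}{g}=\frac{n!\,\zeta(n)}{\tau}+O(L^{-1-\varepsilon})\qquad\text{for each }n\ge2. \tag{8}
$$

*The genealogy of $p$ distinct individuals, chosen at random or by rank, with time counted in units of $\tau$, converges in law to the Bolthausen-Sznitman coalescent. All the moments of $T_p/\tau$ converge as well.*

In particular, if $D_N$ denotes the diffusion constant, given by (8) with $n=2$, then

$$
\langle T_2\rangle\sim\tau,\qquad \frac{\langle T_3\rangle}{\langle T_2\rangle}\to\frac54,\qquad \frac{\langle T_4\rangle}{\langle T_2\rangle}\to\frac{25}{18},\qquad D_N\langle T_2\rangle\to\frac{\pi^2}3. \tag{9}
$$

For $\varphi=1$ one has $\lambda=\tau=L$ and $v_{\rm cutoff}=\ln(L+1)$, which gives back (1). When $\varphi(\pm x)\sim c_\pm x^{\rho-1}$ as $x\to+\infty$, with $\rho>0$, appendix A shows that

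$$
\tau\sim\frac{\ln N}{\rho},\qquad v_N=\rho\ln\ln N+\ln\lambda_*+o(1). \tag{10}
$$

Here $\lambda_*$ is the spectral radius of the kernel $c_{{\rm sign}(s-s')}|s-s'|^{\rho-1}$ on $[0,1]$. The range of $\rho$ cannot be extended to negative values, for which a first moment bound gives $v_N\le v(1)<\infty$.

**Theorem 2.** *For every $\psi$ in class II,*

$$
2v_N=(1-\alpha)(\ln N+\gamma_E)+\ln\frac{c_+\Gamma(1-\alpha)}{1-\alpha}+\alpha\ln(\alpha c_-)+o(1), \tag{11}
$$

*where $\gamma_E$ is Euler's constant. Choose $p$ individuals at random and group them by their ancestor $m$ generations earlier. Jointly in $m\ge0$, these partitions converge in law to the Bolthausen-Sznitman coalescent observed at the times $\lceil m/2\rceil\ln(1/\alpha)$.*

In class II, lineages thus merge every second generation only, and several mergers can be simultaneous. A similar discrete coalescent, without the alternation, was obtained by Schertzer and Wences [10] by adding noise to the selection step of the exponential model.

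In section II we show that the probabilities of parentage are exactly the linear response of the positions. A single estimate on ancestors therefore controls both the front and the trees. In section III we prove this estimate and deduce Theorem 1. The proof makes rigorous, for class I, the picture of a cutoff front pulled by rare fluctuations proposed in [1,3]. Section IV treats class II.

Constants $c,C>0$ may change from line to line and never depend on $N$. We write $a\asymp b$ for $cb\le a\le Cb$, and ${\rm osc}\,x=\sup x-\inf x$.

## II. The link between ancestry and linear response

This section uses only that $\psi$ is continuous and positive, with

$$
\psi(x)\asymp\int_x^\infty\psi. \tag{12}
$$

This holds in both classes.

### A. The dynamics as a random map

A configuration is a bounded measurable function $x(t)$ on $(0,N]$. For an actual population, $x(t)$ is the position of the individual of rank $\lceil t\rceil$, counted from the right. Let

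$$
\Psi_g(y)=\int_0^Ndt\,\psi\big(y-x_g(t)\big),\qquad \Lambda_g(y)=\int_y^\infty\Psi_g. \tag{13}
$$

The offspring of generation $g$ form a Poisson process of density $\Psi_g$. Its image by $\Lambda_g$ is a Poisson process $\Gamma_1<\Gamma_2<\cdots$ of unit density on $(0,\infty)$. The dynamics is therefore $x_g=\mathcal T_{z_g}x_{g-1}$, where the map $\mathcal T_{z_g}$ is defined by

$$
\Lambda_{g-1}\big(x_g(t)\big)=\frac1{z_g(t)}. \tag{14}
$$

The noises $z_g$ are independent copies of the function $z$ below, which we shall compare with a deterministic function $\bar z$:

$$
z(t)=\frac1{\Gamma_{\lceil t\rceil}},\qquad \bar z(t)=\frac1{\max(t,1)}. \tag{15}
$$

We use (14) for any noise bounded away from $0$ and $\infty$. The map $\bar{\mathcal T}=\mathcal T_{\bar z}$ is exactly the cutoff equation (6). To see this, let $Nh_g(y)$ be the length of $\{t:x_g(t)>y\}$ and note that $\Lambda_g=N\psi*h_g$.

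Let $\omega=\sup_t|\ln(z/\bar z)|$. For the true noise, $\omega\le\ln2+\sup_k|\ln(\Gamma_k/k)|$. By Chernoff's bound, $\omega$ has an exponential tail, uniformly in $N$.

The map $\mathcal T_z$ is increasing and commutes with translations. By (12), the slope of $-\ln\Lambda_g$ lies between $c$ and $C$. Hence

$$
\begin{gathered}
\inf(x-x')\le\mathcal T_zx-\mathcal T_zx'\le\sup(x-x'),\\
|\mathcal T_zx-\mathcal T_{z'}x|\le C\,|\ln(z/z')|,\qquad {\rm osc}\,\mathcal T_zx\le C(L+\omega).
\end{gathered} \tag{16}
$$

### B. Parents and response

In a superposition of Poisson processes, the origins of the points are independent given their positions. Given all the positions, each individual $t'$ of generation $g$ therefore chooses its parent $t$ independently, with density

$$
W_g(t',t)=\frac{\psi\big(x_g(t')-x_{g-1}(t)\big)}{\Psi_{g-1}\big(x_g(t')\big)}. \tag{17}
$$

The genealogy of $p$ individuals can thus be built from $p$ *walkers*. Given the noises, these are independent Markov chains moving backwards in time with the kernels $W_g$. Each lineage follows the walker carrying its smallest label, and lineages merge when their walkers reach the same individual.

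Now let the configurations and the noises depend on a parameter, and denote derivatives by a dot. The implicit function theorem applied to (14) gives

$$
\dot x_g(t')=\int_0^Ndt\,W_g(t',t)\,\dot x_{g-1}(t)+\frac{\dot z_g(t')}{r_g(t')\,z_g(t')},\qquad r_g(t)=\frac{\Psi_{g-1}}{\Lambda_{g-1}}\big(x_g(t)\big)\asymp1. \tag{18}
$$

The kernel that propagates a perturbation forwards is the one that propagates a lineage backwards. Ancestral distributions have been related to linearized front equations before, for instance in [17]. Here the relation is exact for each realization.

### C. The stationary regime

Take two trajectories with the same noises and interpolate linearly between their initial conditions. By (18), the derivative is transported by Markov kernels, which cannot increase its oscillation.

By (12), $W_g\ge cN^{-1}e^{-C\,{\rm osc}\,x_{g-1}}$. For fixed $N$, (16) then shows that a positive fraction of the steps reduce the oscillation by a fixed factor. Consequently the configuration modulo translations converges almost surely when the initial time is sent to $-\infty$. The limit is a function of the past noises, and defines the stationary regime.

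The ergodic theorem gives $X_g/g\to v_N=\langle X_1-X_0\rangle$. By (16), the velocity is the same for every initial condition.

## III. Results for class I

### A. Scales and typical noises

Fix an integer $q>1/\sigma$ and set

$$
j=q^2,\qquad\delta=\frac{\sigma}{4j},\qquad\ell=\lceil\ln^2L\rceil,\qquad K=\lceil e^\ell\rceil,\qquad I=[-L,2L].
$$

We shall prove Theorem 1 with $\varepsilon=\delta/2$. Throughout, $N$ is large, and *negligible* means smaller than every power of $1/L$.

The ranks $t\le K$ form the *tip* of the front. The weight of the tip is $S=\int_0^Kz(t)\,dt$. We call a noise *regular* if

$$
\frac1{2K}\le z(t)\le K\quad(t\le K),\qquad |\ln(t\,z(t))|\le K^{-1/3}\quad(t>K),
$$

and *calm* if in addition $S\le L^\delta$. Regular noises form a convex set. The noise $\bar z$ is calm, with weight $\bar S=1+\ln K$.

For the true noise, Chernoff's bound and $\langle1/\Gamma_k\rangle=1/(k-1)$ for $k\ge2$ give

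$$
{\rm Proba}(\text{not regular})\le\frac CK,\qquad\langle S\,\mathbf 1_{\rm regular}\rangle\le C\ell,\qquad{\rm Proba}(\text{not calm})\le C\ell L^{-\delta}. \tag{19}
$$

With $R=L\varphi(L)$, assumption (3) implies

$$
\varphi(y)\le C(1+|y-x|)^\beta\varphi(x)\qquad\text{for all }x,y, \tag{20}
$$

$$
\varphi(x)\le\frac{CR}{L^\sigma}(1+|x|)^{\sigma-1}\quad(|x|\le4L),\qquad\varphi(x)\ge\frac{cR}L\quad\Big(\frac L{20}\le|x|\le4L\Big). \tag{21}
$$

### B. The linear problem

We extend $u$ to the whole line by (5), normalize it by $\int_0^Lu=L$, and set $\hat u(y)=u(L-y)$. For a measure $\mu$, let

$$
\mathcal G_\mu F(y)=\int\varphi(y-y')F(y')\,\mu(dy').
$$

We write $\mathcal G$ when $\mu$ is the Lebesgue measure on $[0,L]$. These operators act on bounded functions on $I$, with the supremum norm.

We say that $\mu$ has *excess $S$* if $\mu=\mathbf 1_{[a,b]}dy+\nu$, where $a$ and $b-L$ are $O(\ell^2)$, and $\nu$ is a positive measure on $I$ of mass at most $CS$. In that case (21) gives

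$$
\|\mathcal G_\mu-\mathcal G\|\le CRL^{-\sigma}(\ell^2+S). \tag{22}
$$

The following facts are proved in appendix A.

**Lemma 1.** *(a) One has $\lambda\asymp R$ and $u\asymp1$ on $I$. For $y\in I$ and $s=O(\ell^2)$, one has $u(y+s)/u(y)=1+O(L^{-\sigma/2})$. Moreover*

$$
\tau=\frac{\int_0^Lu\hat u}{u(L)\hat u(L)}\asymp L. \tag{23}
$$

*(b) Let $F=\mathcal G_{\mu_1}\cdots\mathcal G_{\mu_{\ell-1}}F_0$, where $\mu_i$ has excess $S_i$ and $F_0$ is a positive mixture of the functions $\varphi(\cdot-y)$, $y\in I$. Then*

$$
\frac{\sup_IF}{\inf_IF}\le C\Big[1+L^{-\sigma}\prod_{i=1}^j(1+S_i)\Big].
$$

*If all the $S_i$ are at most $L^\delta$, then $F$ is proportional to $u\,[1+O(L^{-\sigma/2})]$ on $I$.*

The lemma also applies to the reflected kernel $\varphi(-x)$, with $\hat u$ in place of $u$.

### C. The distribution of the ancestors

Let $\pi=W_\ell\cdots W_1$. Thus $\pi(t',t)$ is the density of the ancestor $t$, at generation $0$, of the individual $t'$ of generation $\ell$. We call the generations $0<|g|\le\ell$ the *neighbors* of generation $0$, and we set

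$$
Z=\Big[1+L^{-\sigma}\prod_{i=1}^j(1+S_i)\Big]\Big[1+L^{-\sigma}\prod_{i=1}^j(1+S_{-i})\Big].
$$

**Lemma 2.** *Let $x_{-\ell-1}$ be any configuration and let $z_{-\ell},\dots,z_\ell$ be regular. Then, for all $t$ and $t'$,*

$$
\pi(t',t)\le CZ\,\frac{z_0(t)}L. \tag{24}
$$

*If in addition the neighbors are calm, then for all $t'$ and all $t\le K$,*

$$
\pi(t',t)=\frac{z_0(t)}{\tau+S_0}\,[1+O(L^{-\sigma/2})],\qquad r_0(t)=1+O(L^{-\sigma/2}). \tag{25}
$$

*In that case $\pi$ also divides oscillations by at least 2, and $W_1(t',t)\le CL^{-\sigma}z_0(t)$ for all $t,t'$.*

The noise $z_0$ is not required to be calm, so (25) covers the large fluctuations.

*Proof.* First replace each $z_g(t)$ by $1/t$ for $t>K$. By (16), all positions move by $O(\ell K^{-1/3})$. Since $\ln\psi$ is Lipschitz, the relative changes of $W_g$, $r_g$ and $\pi$ are negligible. We may therefore assume that $z_g(t)=1/t$ for $t>K$.

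*A linear recursion.* Let $f_g(y)=e^y\Psi_g(y)$. This is a positive mixture of translates of $\varphi$, so it satisfies (20). By (14),

$$
e^{x_g(t)}=f_{g-1}\big(x_g(t)\big)\frac{z_g(t)}{r_g(t)},\qquad\text{hence}\qquad f_g=\mathcal G_{\mu_g}f_{g-1}, \tag{26}
$$

where $\mu_g$ is the image of the measure $z_g(t)\,dt/r_g(t)$ by $x_g$.

Define $a_g$ and $b_g$ by $\Lambda_{g-1}(a_g)=N$ and $\Lambda_{g-1}(b_g)=K$. The change of variable $t=\Lambda_{g-1}(y)$ shows that the ranks $t>K$ contribute to $\mu_g$ exactly the Lebesgue measure on $[a_g,b_g]$. The tip contributes a mass at most $CS_g$, located within $O(\ell)$ of $b_g$.

*Location of the front.* By (12), $b_g-a_g\le CL$. Since $\Lambda_{g-1}(y)\asymp e^{-y}f_{g-1}(y)$, the bound (20) then gives

$$
b_g-a_g=\ln(N/K)+O(\ln L)=L+O(\ell).
$$

Next, by (26),

$$
\frac{\Lambda_g(a_g)}N\asymp\int\varphi(a_g-y)\,\frac{f_{g-1}(y)}{f_{g-1}(a_g)}\,\mu_g(dy).
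$$

The integrand lies between two fixed powers of $L$, and the mass of $\mu_g$ lies between $L/2$ and $CK^2$. The logarithm of the left side is therefore $O(\ell)$, and so is $a_{g+1}-a_g$. Choose the origin so that $a_0=0$. Then, for $|g|\le\ell$, all positions lie in $I$ and $\mu_g$ has excess $S_g$.

*The product of the kernels.* Insert (26) into (17). In the product $W_\ell\cdots W_1$ the intermediate factors $f_g$ cancel. Since $\pi$ is normalized, we obtain

$$
\pi(t',t)=\frac{(Qf_{-1})\big(x_0(t)\big)}{\int Qf_{-1}\,d\mu_0}\ \frac{z_0(t)}{r_0(t)}, \tag{27}
$$

where

$$
Q(y)=\int\varphi\big(x_\ell(t')-y_{\ell-1}\big)\cdots\varphi(y_2-y_1)\,\varphi(y_1-y)\prod_{g=1}^{\ell-1}\mu_g(dy_g).
$$

Lemma 1(b) applies to $f_{-1}=\mathcal G_{\mu_{-1}}\cdots\mathcal G_{\mu_{1-\ell}}f_{-\ell}$, and its reflected version applies to $Q$. Since $\mu_0(I)\ge L/2$, (24) follows.

*Calm neighbors.* Now $f_{-1}$ and $Q$ are proportional to $u$ and $\hat u$, up to factors $1+O(L^{-\sigma/2})$. At $y=x_0(t)$ we have

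$$
\frac1{r_0(t)}=\int_0^\infty ds\,e^{-s}\,\frac{f_{-1}(y+s)}{f_{-1}(y)}=1+O(L^{-\sigma/2}),
$$

by Lemma 1(a) for $s\le\ell$ and by (20) for $s>\ell$. To the same accuracy, $u\hat u$ equals $u(L)\hat u(L)$ on the tip, and (23) gives $\int u\hat u\,d\mu_0=u(L)\hat u(L)(\tau+S_0)$. This proves (25).

Formula (27) also shows that any two rows of $\pi$ have a ratio $1+O(L^{-\sigma/2})$, so $\pi$ at least halves oscillations. Finally, (21) gives $\varphi\le CRL^{-\sigma}$ and $f_0\ge cR\inf_If_{-1}$ on $I$. Together with (17) and (26), these yield the bound on $W_1$. ∎

Suppose that each neighbor carries either an independent true noise or $\bar z$. Let $\mathcal E$ be the event that the neighbors are all regular but not all calm. Expanding $Z$ and using (19), we get

$$
\langle Z\,\mathbf 1_{\mathcal E}\rangle\le C\ell^2L^{-\delta}+C\ell^{2j}L^{-\sigma}\le C\ell^2L^{-\delta}. \tag{28}
$$

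### D. Statistics of the position of the front

*The cutoff front.* By Lemma 2 and the interpolation of section II C, any $2\ell+1$ consecutive calm generations halve the oscillation of the difference of two trajectories. In particular $\bar{\mathcal T}^{2\ell+1}$ is a strict contraction on configurations modulo translations. There is thus a traveling wave $\bar{\mathcal T}\bar x=\bar x+v_{\rm cutoff}$, which is unique if we impose $\bar x(1)=0$.

For this wave, $v_{\rm cutoff}=a_1-a_0=O(\ell)$, and

$$
\mathcal G_{\mu_0}f_{-1}(y)=f_0(y)=e^{v_{\rm cutoff}}f_{-1}(y-v_{\rm cutoff}).
$$

Lemma 1 and (22) give $e^{v_{\rm cutoff}}=\lambda\,[1+O(L^{-\sigma/2})]$, which is the second part of (7).

*A convenient position.* For any configuration $x$, the contraction and (16) show that $\bar{\mathcal T}^mx-\bar x-mv_{\rm cutoff}$ converges to a constant $\Phi(x)$ as $m\to\infty$. This constant satisfies

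$$
\Phi(\bar{\mathcal T}x)=\Phi(x)+v_{\rm cutoff},\qquad\inf(x-x')\le\Phi(x)-\Phi(x')\le\sup(x-x'). \tag{29}
$$

Set $\Delta_g=\Phi(\mathcal T_{z_g}x_{g-1})-\Phi(\bar{\mathcal T}x_{g-1})$ and $Y_g=X_g-\Phi(x_g)$. These sequences are stationary, with $|\Delta_g|\le C\omega_g$ and $|Y_g|\le C(L+\omega_g)$. Moreover

$$
X_g-X_0=g\,v_{\rm cutoff}+\sum_{m=1}^g\Delta_m+Y_g-Y_0. \tag{30}
$$

*The effect of one generation.* We claim that the $\Delta_g$ are close to independent variables:

$$
\langle|\Delta_g-J_g|\rangle\le C\ell^3L^{-1-\delta},\qquad\text{where}\quad J_g=\ln\frac{\tau+S_g}{\tau+\bar S}. \tag{31}
$$

Take $g=0$. Since $|J_0|\le\omega_0$, the event that one of $z_{-\ell},\dots,z_0$ is not regular gives a negligible contribution, by (19) and the Cauchy-Schwarz inequality.

Outside this event, use at generation $0$ the noise $z^s=(1-s)\bar z+sz_0$, and at generations $1,\dots,\ell$ the noise $\bar z$. By (29) and (18), $\Delta_0$ lies between the infimum and the supremum over $t'$ of

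$$
\int_0^1ds\int_0^Ndt\ \pi^s(t',t)\,\frac{z_0(t)-\bar z(t)}{r_0^s(t)\,z^s(t)}.
$$

The ranks $t>K$ contribute $O(K^{-1/3})$. If the neighbors are calm, (25) shows that the tip contributes

$$
\int_0^1ds\,\frac{S_0-\bar S+O\big(L^{-\sigma/2}(S_0+\bar S)\big)}{\tau+(1-s)\bar S+sS_0}=J_0+O\big(L^{-1-\sigma/2}(S_0+\bar S)\big).
$$

If they are not calm, (24) bounds the contribution of the tip by $CZ(S_0+\bar S)/L$, and $|J_0|$ obeys the same bound. Since $S_0$ is independent of the neighbors, (19) and (28) give (31).

Appendix B shows that

$$
\langle J\rangle=\frac{\ln\tau}\tau+O(L^{-5/4}),\qquad\langle J^n\rangle_c=\frac{n!\,\zeta(n)}\tau+O(L^{-5/4})\quad(n\ge2). \tag{32}
$$

By (30), $v_N=v_{\rm cutoff}+\langle\Delta_0\rangle$. This completes the proof of (7).

*Higher cumulants.* A block of $2\ell+1$ generations is entirely calm with probability at least $1/2$. Suppose that two trajectories share their last $m\ge1$ noises. Applying (16) at the first shared step, and the contraction at each later calm block, we get

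$$
\big\langle[{\rm osc}(x_g-x'_g)]^n\big\rangle^{1/n}\le CL\,e^{-cm/\ell}, \tag{33}
$$

with constants depending on $n$. By (16) and (29), this oscillation bounds the differences between the two values of $Y_g$ and, for a common noise $z_{g+1}$, of $\Delta_{g+1}$.

Consider a joint cumulant of $n$ of the variables $\Delta$ and $Y$, whose times span an interval of length $d$. Two consecutive times are at least $d/(n-1)$ apart. Restart the trajectory from a fixed configuration at the beginning of this gap. The variables on the two sides become independent, so the joint cumulant vanishes. By multilinearity, Hölder's inequality and (33), the original cumulant is at most $CL^ne^{-cd/\ell}$ in absolute value.

It follows that the terms $Y$ in (30) contribute a bounded amount as $g\to\infty$, and that

$$
\lim_{g\to\infty}\frac{\langle(X_g-X_0)^n\rangle_c}g=\sum_{g_2,\dots,g_n}\langle\Delta_0\Delta_{g_2}\cdots\Delta_{g_n}\rangle_c.
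$$

The terms with $d>\ell^2$ have a negligible sum. In each of the $O(\ell^{2n})$ others, replace the $\Delta$'s by $J$'s one at a time. All entries are bounded by $C\omega_g$, and ${\rm Proba}(\omega_g>\ell)$ is negligible. Each replacement therefore costs at most $C\ell^{n-1}\langle|\Delta_0-J_0|\rangle$, plus a negligible term.

By (31), the total error is $O(L^{-1-\delta/2})$. Since the $J_g$ are independent, the remaining sum is $\langle J^n\rangle_c$, and (32) proves (8).

### E. Genealogical trees

We use the Poisson construction of the Bolthausen-Sznitman coalescent [6]. Events $(s,w)$ occur with intensity $ds\,dw/w^2$ on $(0,\infty)\times(0,1)$. At each event, each of the $p$ labels is marked independently with probability $w$, and the blocks whose smallest label is marked merge.

Sample at generation $0$ and follow the walkers during $\Theta\tau$ generations, with $\Theta$ fixed. Fix $\eta>0$ and call a generation *large* if $z_g(1)\ge\eta\tau$. Write $S'_g=S_g-z_g(1)$.

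*Large generations.* Since $z_g(1)=1/\Gamma_1$, the points

$$
(s,w)=\Big(\frac{|g|}\tau,\ \frac{z_g(1)}{\tau+z_g(1)}\Big)
$$

attached to the large generations converge to the above Poisson process, restricted to $w\ge\eta/(1+\eta)$.

With probability tending to 1, each large generation is regular, lies before generation $-\ell$, has calm neighbors, and has $S'_g\le L^{1/2}$. This follows from (19) and a union bound. For the last property, note that $S'\le\sum_{k=2}^K(\Gamma_k-\Gamma_1)^{-1}$, and that this sum is independent of $\Gamma_1$ and stochastically smaller than $S$.

A large generation is not calm, so the large generations are then more than $\ell$ apart. By (25), a walker visits the rightmost individual of a large generation $g$ with probability $w+o(1)$, whatever its position at generation $g+\ell$. By the Markov property, these visits converge jointly to the independent marks of the Poisson construction.

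*Other meetings.* We bound the probability that two given walkers meet anywhere else at a generation $g\le-\ell$. Noises that are not regular give a negligible contribution. There remain four cases.

1. The meeting is at a rank larger than $K$. By (24), its conditional probability is at most $CZ/(KL)$, whose mean is negligible.
2. It is in the tip, and the neighbors are not all calm. The conditional probability is at most $CZS_g/L$. By (19) and (28), this case contributes $O(\ell^3L^{-1-\delta})$.
3. It is at a rank between $2$ and $K$, with calm neighbors. By (25), the conditional probability is at most $C[S'_g/(\tau+S'_g)]^2\le C(S'_g/\tau)^{3/2}$. By (B1), its mean is $O((\ell/L)^{3/2})$.
4. It is at rank $1$ of a generation that is not large, with calm neighbors. This case contributes at most $C\tau^{-2}\langle z(1)^2\mathbf 1_{z(1)<\eta\tau}\rangle\le C\eta/\tau$.

For $-\ell<g<0$, we use that all the generations in $[-2\ell,\ell]$ are calm with probability tending to 1. The last bound of Lemma 2 then gives a total meeting probability $O(\ell L^{\delta-\sigma})$.

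Altogether, other meetings have probability at most $Cp^2\Theta\eta+o(1)$. In the coalescent, the events with $w<\eta/(1+\eta)$ cause a merger before time $\Theta$ with probability at most $p^2\Theta\eta$. Letting $N\to\infty$ and then $\eta\to0$ proves the convergence of the trees, in the Skorokhod topology.

*Moments.* Cut the past into blocks of $\lceil\tau\rceil$ generations. Call a block *good* if it contains a regular generation with $z_g(1)\ge\tau$ and $S'_g\le L^{1/2}$, whose neighbors are calm and belong to the block. Blocks are good independently, with probability tending to $1-e^{-1}>1/2$.

In a good block, (25) shows that all $p$ walkers visit the same individual with probability at least $3^{-p}$, wherever they enter the block. Hence

$$
{\rm Proba}\big(T_p>m\lceil\tau\rceil\big)\le(1-3^{-p}/2)^m,
$$

and all moments of $T_p/\tau$ converge. This completes the proof of Theorem 1. The ratios in (9) are those of the limiting coalescent, computed in [1].

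## IV. Results for class II

In this section ranks are integers $k$. A random $o(1)$ is a quantity that tends to $0$ in probability as $N\to\infty$.

### A. Reduction to two variables

Let $\psi_0(x)=c_+e^{-x}+c_-e^{-x/\alpha}$. By (4), $\psi\asymp\psi_0$, and $\psi/\psi_0\to1$ at $\pm\infty$. Define

$$
e^{A_g}=c_+\sum_ke^{x_g(k)},\qquad e^{B_g/\alpha}=\alpha c_-\sum_ke^{x_g(k)/\alpha}.
$$

Then $\Lambda_g(y)\asymp\Lambda^0_g(y)=e^{A_g-y}+e^{(B_g-y)/\alpha}$, and (14) gives

$$
x_g(k)=\max\big(A_{g-1}+\ln z_g(k),\ B_{g-1}+\alpha\ln z_g(k)\big)+O(1). \tag{34}
$$

We first show that short displacements do not matter. Since $\sum_kz_g(k)\ge e^{-\omega_g}L$, (34) implies $\Lambda_g\ge ce^{-\omega_g}L\,\Lambda_{g-1}$. For fixed $m$, the number of individuals of generation $g$ in $[y-m,\infty)$ is therefore at most

$$
e^{\omega_g}\Lambda_{g-1}(y-m)\le C_m\,e^{2\omega_g}\Psi_g(y)/L.
$$

Treat separately the individuals within distance $m$ of $y$, and let $N\to\infty$ and then $m\to\infty$. For any generation other than the initial one, this gives

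$$
\sum_k|\psi-\psi_0|\big(y-x_g(k)\big)=o(1)\,\Psi_g(y)\qquad\text{uniformly in }y. \tag{35}
$$

Thus $\Lambda_g=(1+o(1))\Lambda^0_g$, and $\psi$ may be replaced by $\psi_0$ in (17) with an error $o(1)$ in total variation. From the second step on, the bounded remainder in (34) is at least $-o(1)$, uniformly in $k$. It is $o(1)$ when the difference between the two arguments of the maximum diverges.

Set $d=(1-\alpha)L/2$ and

$$
\xi_g=\ln\Big(c_+\sum_kz_g(k)^\alpha\Big)-2d,\qquad\xi'_g=\alpha\ln\Big(\alpha c_-\sum_kz_g(k)^{1/\alpha}\Big).
$$

Both are at most $C(1+\omega_g)$ in absolute value. Define $U_g$ and $V_g$ by

$$
A_g=B_{g-1}+2d+\xi_g+U_g,\qquad B_g=A_{g-1}+\xi'_g+V_g, \tag{36}
$$

and let $G_g=A_g-B_g-d$. Inserting (34) in the definitions of $A_g$ and $B_g$ gives

$$
-C\le U_g,V_g\le C(1+\omega_g+|G_{g-1}|). \tag{37}
$$

From the second step on, we also have $U_g,V_g\ge-o(1)$.

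### B. The velocity

Let $v^0=d+\langle\xi+\xi'\rangle/2$. In the stationary regime, adding the two equations (36) gives

$$
2v_N=2v^0+\langle U+V\rangle\ge2v^0-o(1). \tag{38}
$$

For the opposite inequality we use monotonicity and subadditivity, as in [13]. Start from $x_0(k)=\max(d-\ln k,-\alpha\ln k)$, for which $A_0=2d+O(1)$ and $B_0=d+O(1)$. By (36),

$$
G_g=-G_{g-1}+\xi_g-\xi'_g+U_g-V_g.
$$

By (37) and induction, $\langle G_g^2\rangle$ is bounded uniformly in $N$ for each fixed $g$.

The first argument of the maximum in (34) exceeds the second by $G_{g-1}+d+(1-\alpha)\ln z_g(k)$. This tends to $+\infty$ for $k\le N^{1/4}$ and to $-\infty$ for $k\ge N^{3/4}$. Also by (34), the first range carries a fraction $1-o(1)$ of the sum defining $B_g$, and the second range carries a fraction $1-o(1)$ of the sum defining $A_g$. Hence, for each fixed $g\ge2$, $U_g$ and $V_g$ tend to $0$ in probability. By (37) they do so in mean.

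Fix $n$ and iterate (36). Each of $A_{n-1}-d$ and $B_{n-1}$ equals $nd$, plus $n-1$ independent terms alternating between $\xi$ and $\xi'$, plus an error of mean absolute value at most $C+o(1)$. With (34), this gives

$$
\Big\langle\max_k\,[x_n(k)-x_0(k)]\Big\rangle\le nv^0+C\sqrt n+o(1),
$$

where $C$ does not depend on $n$. By (16), $x_{mn}-x_0$ is bounded above by a sum of $m$ independent copies of this maximum. Therefore $v_N\le v^0+C/\sqrt n+o(1)$.

Since $n$ is arbitrary, $v_N=v^0+o(1)$. Returning to (38), we also obtain

$$
\langle|U|+|V|\rangle\to0\qquad\text{in the stationary regime.} \tag{39}
$$

It remains to evaluate $v^0$. By the law of large numbers, $\langle\xi\rangle\to\ln[c_+/(1-\alpha)]$. The sum $\Sigma=\sum_{k\ge1}\Gamma_k^{-1/\alpha}$ satisfies $\langle e^{-s\Sigma}\rangle=\exp[-\Gamma(1-\alpha)s^\alpha]$. Consequently, for $a>0$,

$$
\langle\Sigma^{-a}\rangle=\Gamma(1-\alpha)^{-a/\alpha}\,\frac{\Gamma(1+a/\alpha)}{\Gamma(1+a)}.
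$$

Differentiating at $a=0$ gives $\alpha\langle\ln\Sigma\rangle=\ln\Gamma(1-\alpha)+(1-\alpha)\gamma_E$. Since $\langle\xi'\rangle\to\alpha\ln(\alpha c_-)+\alpha\langle\ln\Sigma\rangle$, this proves (11).

### C. Genealogical trees

Consider the four probability distributions on ranks

$$
P_g\propto e^{x_g},\qquad P'_g\propto e^{x_g/\alpha},\qquad\hat P_g\propto z_g^\alpha,\qquad\hat P'_g\propto z_g^{1/\alpha}.
$$

By (35), up to an error $o(1)$, an individual of generation $g$ at position $y$ draws its parent from $P_{g-1}$ or from $P'_{g-1}$. The odds of the two choices are $e^{A_{g-1}-y}$ to $\alpha^{-1}e^{(B_{g-1}-y)/\alpha}$.

By (34) and (39), uniformly in $k$,

$$
\frac{P_g(k)}{\hat P_g(k)}=\exp\big[x_g(k)-B_{g-1}-\alpha\ln z_g(k)-U_g\big]\ge1-o(1).
$$

This ratio has mean 1 under $\hat P_g$. Hence $P_g$ and $\hat P_g$ are at total variation distance $o(1)$, and the ratio is $1+o(1)$ for a rank $k$ drawn from $\hat P_g$. For such a rank,

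$$
e^{(B_{g-1}-x_g(k))/\alpha}=\frac{1+o(1)}{z_g(k)}=(1+o(1))\,\Lambda^0_{g-1}\big(x_g(k)\big).
$$

The second exponential thus dominates, and the parent is drawn from $P'_{g-1}$ up to an error $o(1)$. The same holds for a uniformly chosen rank, because $1/N\le Ce^{2\omega_g}\hat P_g(k)$.

The same argument with $V_g$ shows that $P'_g$ is close to $\hat P'_g$, and that a rank drawn from $\hat P'_g$ draws its parent from $P_{g-1}$. Over any fixed number of generations, given the noises, the positions of the walkers are therefore asymptotically independent draws from $\hat P'_{-1},\hat P_{-2},\hat P'_{-3},\dots$

The largest atom of $\hat P_g$ tends to $0$, so no merger occurs at even generations in the limit. At odd generations, the $\hat P'_g$ converge to independent copies of the weights $\Gamma_k^{-1/\alpha}/\Sigma$, which have the Poisson-Dirichlet law ${\rm PD}(\alpha,0)$ [18].

The transition of the Bolthausen-Sznitman coalescent over a time $s$ is obtained by letting each block pick independently an atom of a ${\rm PD}(e^{-s},0)$ sequence, and merging the blocks that pick the same atom [5,6]. Taking $s=\ln(1/\alpha)$ completes the proof of Theorem 2.

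For example, ${\rm Proba}(T_2=2m+1)\to(1-\alpha)\alpha^m$. Three lineages merge all at once with limiting probability $(2-\alpha)/(2+2\alpha)$, against $1/4$ in class I.

## V. Conclusion

The properties of the exponential model do not depend on its solubility. Throughout class I, a generation whose tip has weight $S$ shifts the front by $\ln[(\tau+S)/(\tau+\bar S)]$ relative to the cutoff dynamics, and an individual $k$ of that tip becomes the ancestor of a fraction $z(k)/(\tau+S)$ of the population. The density $\psi$ enters the leading fluctuations and the trees only through the time $\tau$ of (5).

For tails of the form (4), class I corresponds to $\alpha=1$. It separates the discrete trees of Theorem 2, found for $\alpha<1$, from the case $\alpha>1$, where $v(\gamma)$ has a minimum and the front is of Fisher-KPP type.

Our proofs do not cover the Fisher-KPP case, because they use that a lineage can cross the whole front in a bounded number of generations. We note, however, that the coalescence time conjectured there in [1] can be written $1/\langle T_2\rangle\simeq\gamma_0\,dv_{\rm cutoff}/d\ln N$, where $\gamma_0$ minimizes (2). This has the same form as (5). The borderline $\rho=0$, and prefactors with different powers on the two sides, are not treated here either.

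## Appendix A: The convolution operators

### 1. Bounds on iterated kernels

Let $\mu_1,\dots,\mu_j$ have excesses $S_1,\dots,S_j$, and set

$$
H(y,y')=\int\varphi(y-y_1)\,\varphi(y_1-y_2)\cdots\varphi(y_j-y')\prod_{i=1}^j\mu_i(dy_i).
$$

We claim that, for $y,y'\in I$,

$$
c\le\frac{L\,H(y,y')}{R^{j+1}}\le C\Big[1+L^{-\sigma}\prod_{i=1}^j(1+S_i)\Big]. \tag{A1}
$$

For the lower bound, restrict each $y_i$ in turn to the points of $[L/4,3L/4]$ at distance at least $L/20$ from the preceding point and from $y'$. This leaves a length at least $3L/10$ for each variable, and each factor $\varphi$ is at least $cR/L$ by (21).

For the upper bound, let $\phi=\varphi\,\mathbf 1_{[-3L,3L]}/R$. By (21) and $q\sigma>1$,

$$
\|\phi\|_1\le C,\qquad\|\phi\|_\infty\le CL^{-\sigma},\qquad\|\phi\|_{q/(q-1)}\le CL^{-1/q}.
$$

By Young's inequality, $\|\phi^{*m}\|_\infty\le CL^{-\sigma}$ for $1\le m\le j+1$, and $\|\phi^{*m}\|_\infty\le C/L$ for $q\le m\le j+1$.

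Now bound $\mu_i$ by $\mathbf 1_Idy+\nu_i$ and expand the product. The term without any $\nu_i$ is at most $CR^{j+1}/L$. In every other term, the variables integrated against the $\nu_i$ cut the chain of $j+1$ factors into at least two runs. A run of $m$ factors is at most $R^m\|\phi^{*m}\|_\infty$.

Since $j=q^2$, either one run has at least $q$ factors, or there are at least $q+1$ runs. In both cases the product of the runs is at most $CR^{j+1}L^{-1-\sigma}$. Multiplying by the masses of the $\nu_i$ and summing proves (A1).

The first assertion of Lemma 1(b) follows, because $F$ is a positive mixture of the functions $H(\cdot,y')$.

### 2. The eigenfunction

The kernel of $\mathcal G$ is continuous and positive, so the Perron-Frobenius theorem for integral operators provides $\lambda$ and $u$. By (21), $\mathcal G1\asymp R$, hence $\lambda\asymp R$. By (A1) with $S_i=0$, the kernel of $\lambda^{-j-1}\mathcal G^{j+1}$ is of order $1/L$. Therefore $u\asymp1$ on $I$, and (5) gives $u\le C$ on $[-2L,3L]$.

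The $(j+1)$-th power of the Markov kernel $\varphi(y-y')u(y')/[\lambda u(y)]$ is thus at least $c/L$ for $y'\in[0,L]$. By Doeblin's theorem there is $\theta<1$, independent of $L$, such that

$$
\|\lambda^{-n}\mathcal G^nF\|\le C\|F\|,\qquad\|\lambda^{-n}\mathcal G^nF-c_Fu\|\le C\theta^n\|F\|, \tag{A2}
$$

where $c_F$ lies between $\inf F/u$ and $\sup F/u$.

This implies a stability property. Suppose that $\|F\|\le C$, that $\|\lambda^{-1}\mathcal GF-F\|\le\eta$, and that $|L^{-1}\int_0^LF-1|\le\eta$. Then

$$
\|F-u\|\le C(n\eta+\theta^n)\qquad\text{for all }n\ge1. \tag{A3}
$$

Indeed, telescoping gives $F=c_Fu+O(n\eta+\theta^n)$, and integration over $[0,L]$ fixes $c_F$.

The function $u(\cdot+s)$ satisfies (5) with $[0,L]$ replaced by $[-s,L-s]$. For $s=O(\ell^2)$, (22) allows us to apply (A3) to it with $\eta=C\ell^2L^{-\sigma}$ and $n=\ell$. This gives the slow variation of $u$ stated in Lemma 1(a).

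To obtain (23), let $\lambda_1$ and $u_1$ correspond to a length $L_1$ close to $L$. Multiply their eigenvalue equation by $\hat u$ and integrate over $[0,L]$. Since $\int_0^L\hat u(y)\varphi(y-y')\,dy=\lambda\hat u(y')$, we get

$$
\frac{\lambda_1}\lambda-1=\frac{\int_L^{L_1}\hat uu_1}{\int_0^L\hat uu_1}.
$$

As $L_1\to L$, this shows that $\lambda_1\to\lambda$. Then (A3) shows that $u_1\to u$ uniformly on $I$. Dividing by $L_1-L$ gives (23).

### 3. Products of calm operators

Suppose that all $S_i\le L^\delta$ in Lemma 1(b). Since $j\delta<\sigma$, (A1) shows that the first $j$ operators applied to $F_0$ produce a function $F_1$ with $F_1\asymp1$, after normalization.

By (22), each of the remaining $n=\ell-1-j$ operators differs from $\mathcal G$ by at most $C\lambda L^{\delta-\sigma}$. Expand their product in powers of these differences and use (A2). This gives

$$
\lambda^{-n}F=c_{F_1}u+O(\theta^n+\ell L^{\delta-\sigma}),\qquad c_{F_1}\asymp1,
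$$

which completes the proof of Lemma 1.

### 4. Power law prefactors

Suppose that $\varphi(\pm x)\sim c_\pm x^{\rho-1}$, and rescale lengths by $L$. The operator $L^{-\rho}\mathcal G$ becomes the convolution over $[0,1]$ by $L^{1-\rho}\varphi(Ls)$. This function converges in integral norm on $[-2,2]$ to $c_{{\rm sign}(s)}|s|^{\rho-1}$, so the operators converge in norm.

The rescaled $u$ is bounded above and below, and is an approximate eigenfunction of the limiting positive operator. Hence $\lambda/L^\rho\to\lambda_*$. By (A3), the rescaled eigenfunctions form a Cauchy family, so (23) shows that $\tau/L$ has a positive limit. This limit is $1/\rho$, because

$$
\int_L^{2L}\frac{dL'}{\tau(L')}=\ln\frac{\lambda(2L)}{\lambda(L)}\to\rho\ln2.
$$

Together with (7), this proves (10).

## Appendix B: The cumulants of one shift

We prove (32). Recall that $S=z(1)+S'$, with $S'=\sum_{k=2}^K1/\Gamma_k$. From $\langle\Gamma_k^{-a}\rangle=\Gamma(k-a)/\Gamma(k)$ and Minkowski's inequality,

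$$
\langle S'\rangle=\ln K+\gamma_E+O(1/K),\qquad\langle S'^{3/2}\rangle\le C\ell^{3/2}. \tag{B1}
$$

Write $J=J'+J''$, where

$$
J'=\ln\Big(1+\frac{z(1)}\tau\Big),\qquad J''=\ln\Big(1+\frac{S'}{\tau+z(1)}\Big)-\ln\Big(1+\frac{\bar S}\tau\Big).
$$

The variable $1/z(1)$ is exponential. In terms of the exponential integral $E_1$,

$$
\langle J'\rangle=\gamma_E-\ln\tau+e^{1/\tau}E_1(1/\tau)=\frac{\ln\tau+1-\gamma_E}\tau+O\Big(\frac{\ln\tau}{\tau^2}\Big).
$$

For $n\ge2$,

$$
\langle J'^n\rangle=\frac1\tau\int_0^\infty ds\,e^{-s/\tau}\ln^n\Big(1+\frac1s\Big)=\frac{n!\,\zeta(n)}\tau+O\Big(\frac{\ln\tau}{\tau^2}\Big),
$$

because $\int_0^\infty\ln^n(1+1/s)\,ds=\int_0^\infty ny^{n-1}(e^y-1)^{-1}dy=n!\,\zeta(n)$.

For $J''$ we use

$$
0\le\frac{S'}\tau-\ln\Big(1+\frac{S'}{\tau+z(1)}\Big)\le\Big(\frac{S'}\tau\Big)^{3/2}+\frac{S'}\tau J'.
$$

By (B1) and Hölder's inequality with exponents $3/2$ and $3$, the right side has mean $O(\ell\tau^{-4/3})$. Since $\bar S=1+\ln K$, we get $\langle J''\rangle=(\gamma_E-1)/\tau+O(L^{-5/4})$. Adding $\langle J'\rangle$ gives the first part of (32).

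For $n\ge2$, we have $|J^n-J'^n|\le C(|J''|^n+|J''|J'^{n-1})$. The first term has mean $O((\ell/\tau)^{3/2})$, since $\ln^n(1+y)\le Cy^{3/2}$. The second has mean $O(\ell\tau^{-4/3})$, by the same Hölder inequality. Hence $\langle J^n\rangle=n!\,\zeta(n)/\tau+O(L^{-5/4})$.

Finally, a cumulant differs from the corresponding moment by products of at least two moments, and these are $O(\tau^{-2}\ln^2\tau)$. This gives the second part of (32).
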